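\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\RH}{\mathrm H}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Todd}{\mathrm{Todd}}

\title{D-BRANE CHARGES AND GEOMETRIC MODELS\\ OF NONCOMMUTATIVE SPACETIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refine the isometric pairing formula for D-brane charge on noncommutative spaces to a complete integral classification. For Poincar\'e duality algebras satisfying the universal coefficient theorem, a symmetric or antisymmetric fundamental class is determined up to KK-equivalence by the index pairing, the linking pairing and one further 2-primary invariant. In every dimension $n\geq5$ with $n\not\equiv1 \bmod 8$, we then decide exactly which algebras are KK-equivalent, together with their fundamental class, to a closed spin $n$-manifold with $H$-flux. In ten dimensions they are those whose fundamental class lifts to KR-homology. For all such algebras the noncommutative charge vector is the twisted Minasian--Moore charge of a manifold.
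\end{abstract}

\section{Introduction}

D-brane charges on a spin manifold $X$ with background flux $H$ take values in the twisted K-theory of $X$~\cite{Witten}. They carry an index pairing, which the Minasian--Moore charge vector converts into an integral of differential forms~\cite{MM}. Brodzki, Mathai, Rosenberg and Szabo extended this picture to noncommutative spacetimes~\cite{BMRS1,BMRS2}, and we will follow the account in ref.~\cite{Szabo}. A spacetime is there a $C^*$-algebra $A$ with a fundamental class $\Delta$ for Poincar\'e duality in KK-theory, and T-duality is a KK-equivalence. Suppose that $A$ satisfies the universal coefficient theorem (UCT), and that $\Delta$ and a chosen cyclic fundamental class $\Xi$ are symmetric. Their isometric pairing formula says that, for a suitable square root of the Todd class, the charge vector
\begin{equation}\label{charge}
Q(\xi)=\ch(\xi)\otimes_A\sqrt{\Todd(A)}
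\end{equation}
is an isometry from K-theory to local cyclic homology.

This formula takes values in a complex vector space, and so it does not see torsion charges. It leaves two questions open. Which pairings on charges determine $\Delta$? And does eq.~(\ref{charge}) ever describe something that a manifold with flux cannot? It is known that $A$ has finitely generated K-theory and is KK-equivalent to a commutative algebra~\cite{KS,RS}, and that its fundamental classes form a torsor under the units of $\KK(A,A)$~\cite{BMRS1}. These facts do not say which classes come from Dirac operators. On the geometric side the index and linking pairings of charges are familiar~\cite{MSati,FMS}, but we know of no earlier determination of their range.

In this paper we will answer the first question for every symmetric or antisymmetric class (Theorem~\ref{classification}). The index and linking pairings suffice in odd degree. In even degree one more invariant $\omega$ is needed, which records the self-pairings of charges with finite coefficients. We will answer the second question in all dimensions $n\geq5$ with $n\not\equiv1\bmod 8$ (Theorem~\ref{geometrization}), and in particular in all even dimensions from six onwards. For $n\equiv3\bmod4$ every class of the right symmetry comes from a closed spin manifold with flux. For $n\equiv2\bmod4$ the only obstruction is $\omega$, and for $n\equiv0\bmod8$ it is the signature of the odd charge lattice. The isometry (\ref{charge}) is thereby promoted to an isometry in KK-theory itself, whose target is an actual manifold, whenever this is possible.

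The methods are classical. The normal form follows the usual reduction of hermitian forms in an additive category modulo its radical~\cite{QSS}, and the manifolds are built with Wall's handlebody techniques~\cite{Wall1,Wall2}. The flux has two jobs. It removes the rank and point charges which every ordinary manifold has, and it links spheres of low dimension. We do not treat $n\leq4$, and for $n\equiv1\bmod8$ we obtain only a sufficient condition. All equivalences are topological, and nothing is claimed about the equations of motion.

\section{Poincar\'e duality and charge pairings}

We will begin by extracting a complete set of invariants from a fundamental class. All $C^*$-algebras are separable and tensor products are spatial. We write $S=C_0(\R)$, and $C_0(Y)$ for the functions on a pointed complex $Y$ which vanish at the base point.

\subsection{Hermitian and real classes}\label{forms}

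We identify the opposite algebra of $A$ with the conjugate algebra $\bar A$. Conjugation $f\mapsto\bar f$ is a tensor functor on KK-theory. It fixes the classes of continuous maps and sends the Bott element $\beta$ to $-\beta$.

A \emph{form of degree $n$} on $A$ is a class $\Delta\in\KK(A\otimes\bar A,S^n)$. Its pullback along $f\in\KK(B,A)$ is the Kasparov product $f^*\Delta=(f\otimes\bar f)\otimes\Delta$. An \emph{isometry} is a KK-equivalence which pulls one form back to the other, and $\perp$ denotes orthogonal sum. Let $\tau\Delta$ be the conjugate of $\Delta$ composed with the flip of the two factors. We call $\Delta$ \emph{hermitian} if $\tau\Delta=\Delta$. Multiplication by $\beta$ raises the degree by two and changes the sign of $\tau$. We may therefore identify degrees $n$ and $n+4$, and every symmetric or antisymmetric class in the sense of ref.~\cite{Szabo} is hermitian in a suitable degree. We put
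\[
\varepsilon=(-1)^{\lceil n/2\rceil}.
\]

The involution $a\otimes\bar b\mapsto b\otimes\bar a$ makes $A\otimes\bar A$ a Real $C^*$-algebra. Following Connes~\cite{Connes}, we call $\Delta$ \emph{real in dimension $n$} if it is the complexification of a class in $\mathrm{KKR}(A\otimes\bar A,S^n)$. This depends on $n$ modulo $8$, and it implies that $\Delta$ is hermitian. For any $f$, the class $f\otimes\bar f$ has a Real lift. Indeed, if $(E,D)$ is an unbounded cycle for $f$~\cite{BJ}, then the product cycle $(E\,\widehat\otimes\,\bar E,\ D\otimes1+1\otimes\bar D)$ carries the real structure $e\otimes\bar e'\mapsto(-1)^{|e||e'|}e'\otimes\bar e$. Hence pullbacks of real forms are real.

A \emph{flux manifold} is a closed smooth spin $n$-manifold $X$ with a class $H\in\RH^3(X,\Z)$. Let $A_X=CT(X,H)$ be its stable continuous trace algebra. Its fundamental class $\Delta_X$ is the composite of restriction to the diagonal, the Morita equivalence given by the bundle of Hilbert--Schmidt operators, and the Dirac class~\cite{BMRS2,Tu}. Each step is Real, so $\Delta_X$ is real in dimension $n$. The restriction of $\Delta_X$ to the ideal of an open set depends only on that set with its spin structure and twist. Ideals of disjoint open sets are orthogonal. We say that $(A,\Delta)$ is \emph{geometric in dimension $n$} if it is isometric to some $(A_X,\Delta_X)$ with $\dim X=n$.

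\subsection{Torsion charges}\label{pairings}

Let $A$ satisfy the UCT and let $\Delta$ be a hermitian fundamental class of degree $n$. The groups $K_i=\K_i(A)$, $i\in\Z/2$, are finitely generated~\cite{KS}. Let $T_i$ be the torsion subgroup of $K_i$, and put $L_i=K_i/T_i$. The map from the K-theory of $A$ to the K-homology of $\bar A$ gives, through the UCT, the \emph{index} and \emph{linking} pairings
\[
\chi:L_i\times L_{i+n}\longrightarrow\Z,\qquad
b:T_i\times T_{i+n+1}\longrightarrow\mathbb Q/\Z .
\]
A form is a fundamental class exactly when both pairings are perfect. On a manifold, $\chi(E,F)$ is the Dirac index of $E\otimes\bar F$; the conjugate comes from the opposite algebra. For even $n$ the pairing $\chi$ is $\varepsilon$-symmetric on both $L_0$ and $L_1$. For $n\equiv0\bmod4$ we denote its two signatures by $\sigma_0,\sigma_1$.

Let $Y_m=\mathbb S^1\cup_me^2$ be the Moore space, and put $P^0_m=C_0(Y_m)$ and $P^1_m=S\otimes P^0_m$. The only non-zero K-group of $P^i_m$ is $\K_i=\Z/m$. Consider two Moore spaces $Y,Y'$ of orders $m,m'$ with bottom cells in dimension $k$. Their smash product has reduced homology $\Z/\gcd(m,m')$ in degrees $2k$ and $2k+1$. The group $\widetilde\K_n(Y\wedge Y')$ of pairings between the corresponding algebras is thus the homology group whose degree $d$ has the parity of $n$. The flip acts as transposition times $(-1)^k$ if $d=2k$, and times $(-1)^{k+1}$ if $d=2k+1$. Conjugation acts as $(-1)^{(n-d)/2}$. In both cases
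\begin{equation}\label{sign}
\tau=\varepsilon\cdot(\text{transposition}).
\end{equation}
In particular $b$ is $\varepsilon$-symmetric for odd $n$.

Every $y\in\KK(P^i_m,A)$ has a \emph{self-pairing}
\[
s(y)=y^*\Delta\in\Z/m .
\]
The UCT gives an exact sequence
\[
0\longrightarrow K_{i+1}/m\longrightarrow\KK(P^i_m,A)\longrightarrow K_i[m]\longrightarrow0,
\]
where $K_i[m]$ is the kernel of multiplication by $m$. If $n$ is odd and $y$ lifts $x\in K_i[m]$, then $s(y)=\pm m\,b(x,x)$. If $n$ is even and $y$ is the reduction of $z\in K_{i+1}$, then $s(y)=\pm\chi(z,z)\bmod m$.

The dual of a Moore algebra in KK-theory is again a Moore algebra. Hence $y$ is the same thing as a class $\tilde y\in\K_0(A\otimes C_0(Y))$, where $Y$ is $Y_m$ or its suspension, that is, a charge with coefficients in $\Z/m$. Up to a unit,
\begin{equation}\label{dual}
s(y)=(\tilde y\otimes\bar{\tilde y})\otimes\Delta\ \in\ \widetilde\K^{-n}(Y\wedge Y)=\Z/m .
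\end{equation}

For even $n$ we now define the invariant $\omega$.

\paragraph{The case $n\equiv2\bmod4$.}
By eq.~(\ref{sign}) the cross terms in $s(y+y')$ cancel. Since $\chi$ is alternating, $s$ vanishes on reductions. It therefore descends to homomorphisms $v_{i,m}:K_i[m]\to\Z/m$, and we let $\omega$ be the family of these maps.

\paragraph{The case $n\equiv0\bmod4$.}
The pairing $\langle y,y'\rangle=(y\otimes\bar y')\otimes\Delta$ on $\KK(P^i_2,A)$ is symmetric, so $s$ is additive there. We will see in Section~\ref{normal} that there is a unique $w_{i+1}\in K_{i+1}/2$ with $s(y)=\langle w_{i+1},y\rangle$ for all such $y$. We put $\omega=(w_0,w_1)$. These are K-theoretic Wu classes.

\subsection{Normal forms}\label{normal}

\begin{theorem}\label{classification}
Let $A$ and $A'$ satisfy the UCT and carry hermitian fundamental classes of degree $n$. An isomorphism $\K_\bullet(A)\to\K_\bullet(A')$ is induced by an isometry if and only if it preserves $\chi$, $b$ and, for even $n$, the invariant $\omega$.
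\end{theorem}

\begin{proof}
Choose splittings $K_i=L_i\oplus T_i$ and cyclic decompositions of the $T_i$, dual to each other under $b$ if $n$ is even. By the UCT they are realized by a KK-equivalence
\[
A\simeq F\oplus P^0\oplus P^1 ,
\]
where $F$ is a sum of copies of $\C$ and $S$, and $P^i$ is a sum of algebras $P^i_m$. We will change this equivalence only by automorphisms which act trivially on K-theory.

The form on $F$ is determined by $\chi$ and is nondegenerate. There is thus a morphism $g:P^0\oplus P^1\to F$ whose graph is orthogonal to $F$. It induces zero on K-theory, since its source is torsion and its target is free. After applying $1+g$ we may assume that $F$ is an orthogonal summand.

If $n$ is odd, the UCT shows that the form on $P^i$ is determined by $b|_{T_i}$, and it is nondegenerate. Every morphism $P^1\to P^0$ induces zero on K-theory, so the same argument makes $P^0$ and $P^1$ orthogonal. The form is now determined by $\chi$ and $b$.

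If $n$ is even, write $\Delta_{ij}$ for the pairing of $P^i$ with $P^j$. By the UCT, pairings between $P^0$ and $P^1$ are detected on K-theory. Thus $\Delta_{01}$ is the duality determined by $b$. The components $\Delta_{00}$ and $\Delta_{11}$ are $\varepsilon$-symmetric matrices with entries in the groups $\Z/\gcd(m,m')$. Let $g\in\KK(P^0,P^1)$. It induces zero on K-theory, so the pairing $(g\otimes1)\otimes\Delta_{11}$ vanishes. Hence $1+g$ preserves $\Delta_{01}$ and $\Delta_{11}$, and it adds $\theta+\tau\theta$ to $\Delta_{00}$, where
\[
\theta=(1\otimes\bar g)\otimes\Delta_{01}.
\]
Since $\Delta_{01}$ is a duality, $\theta$ is an arbitrary matrix. The same holds with $0$ and $1$ interchanged. We can therefore remove all off-diagonal entries, and if $\varepsilon=1$ we can reduce the diagonal entries modulo $2$.

The torsion part is now an orthogonal sum of blocks $\mathcal T(m;a,a')$. Such a block is the form on $P^0_m\oplus P^1_m$ with $\Delta_{01}$ the standard duality, $\Delta_{00}=a$ and $\Delta_{11}=a'$. Here $a=a'=0$ if $m$ is odd, while for even $m$
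\begin{equation}\label{blocks}
a,a'\in\{0,1\}\quad(\varepsilon=1),\qquad a,a'\in\{0,m/2\}\quad(\varepsilon=-1).
\end{equation}

For $\varepsilon=-1$ the numbers $a,a'$ are the values of $v_{0,m},v_{1,m}$ on the two generators. For $\varepsilon=1$ and $m$ even, the group $\KK(P^0_2,\mathcal T(m;a,a'))$ has a basis $y,z$. Here $y:P^0_2\to P^0_m$ has degree one on the bottom cell, and $z$ is the reduction of the generator of $K_1$. One has
\[
s(y)=a,\qquad s(z)=0,\qquad\langle z,y\rangle=1 .
\]
So the mod $2$ pairing on the block is perfect and its Wu class is $az$, and similarly in the other parity. On $F$ the Wu classes are the characteristic elements of the lattices $L_i$. This proves that $w_0,w_1$ exist and are unique, and that the numbers $a,a'$ are their coordinates along the torsion generators.

Finally, suppose that an isomorphism preserves the invariants. Use it to carry the initial choices from $A$ to $A'$. The two normal forms then coincide, and their identification is an isometry inducing the given isomorphism. The converse is clear.
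\end{proof}

Every normal form above is a hermitian fundamental class, so the proof also lists all the possibilities. Note that $\omega=0$ if and only if all $a,a'$ vanish and, when $\varepsilon=1$, both lattices $L_i$ are even.

\section{Fundamental classes and $H$-flux}\label{constraints}

We can now state our main result. In this section we will prove that its conditions are necessary. The manifolds are constructed in Section~\ref{models}.

\begin{theorem}\label{geometrization}
Let $n\geq5$ and $n\not\equiv1\bmod8$. A Poincar\'e duality algebra $(A,\Delta)$ of degree $n$ is geometric in dimension $n$ if and only if $A$ satisfies the UCT, $\Delta$ is hermitian, and the following condition holds:
\[
\begin{array}{ll}
n\equiv0\bmod8: & \sigma_1=0;\\[2pt]
n\equiv2\bmod4: & \omega=0;\\[2pt]
n\equiv3\bmod4: & \text{no further condition};\\[2pt]
n\equiv4\bmod8: & \omega=0,\quad\sigma_1=0,\quad\sigma_0\equiv0\bmod16;\\[2pt]
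n\equiv5\bmod8: & b(x,x)=0\text{ for all }x\in T_0\text{ and all }x\in T_1 .
\end{array}
\]
\end{theorem}

The algebra $A_X$ is of type I and so satisfies the UCT, and we have seen that $\Delta_X$ is real and hence hermitian. The remaining conditions come from the real structure and from the dimension filtration.

\subsection{Real structures}

\begin{proposition}\label{real}
Let $\Delta$ be real in dimension $n$. If $n\equiv2,5,6\bmod8$, then all self-pairings vanish. If $n\equiv4\bmod8$, then all self-pairings lie in $2\Z/m$.
\end{proposition}

\begin{proof}
By eq.~(\ref{dual}) and Section~\ref{forms}, a self-pairing is the complexification $c\xi$ of a class $\xi\in\widetilde\KR{}^{-n}(Y\wedge Y)$, where the involution is the flip. Suspending $Y$ does not change this group, by the $(1,1)$-periodicity of KR-theory~\cite{Atiyah}. So we take $Y=Y_m$. Apart from the base point, $Y\wedge Y$ has three equivariant cells: a copy of $\C$ with conjugation, a pair of interchanged 3-cells, and a copy of $\C^2$ with conjugation. Their groups in degree $-n$ are
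\[
\KO^{-n}(\pt),\qquad\K^{-n-3}(\pt),\qquad\KO^{-n}(\pt).
\]
Realification $r$ satisfies $rc=2$ and $r(x\cdot c\xi)=r(x)\,\xi$.

\paragraph{The case $n\equiv6$.} All three groups vanish.

\paragraph{The case $n\equiv5$.} The groups are $0,\Z,0$, and $\KO^{-6}(\pt)=0$. The exact sequences of the cell filtration therefore embed $\widetilde\KR{}^{-5}(Y\wedge Y)$ in $\Z$. Since $2\xi=rc\xi$ is torsion, $\xi=0$.

\paragraph{The case $n\equiv4$.} The groups are $\Z,0,\Z$. Complexification $\KO^{-4}(\pt)\to\K^{-4}(\pt)$ is multiplication by $2$. As $c\xi$ is torsion, $\xi$ vanishes on the bottom cell. It then comes from the top cell, and $c\xi$ is even.

\paragraph{The case $n\equiv2$.} By eq.~(\ref{sign}) we may assume that $m$ is even. Let $t\in\widetilde\KR{}^0(Y\wedge Y)$ be the pullback of the generator on the top cell. Then $ct$ generates $\widetilde\K^0(Y\wedge Y)=\Z/m$, so $\beta^{-n/2}c\xi=j\,ct$ for an integer $j$. Since $r(\beta^{-n/2})$ lies in $\KO^n(\pt)=0$, applying $r$ gives $2jt=0$. It suffices to show that $kt=0$ implies $2m\mid k$.

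Real bundles have stable Chern classes in Borel cohomology which lift the ordinary ones~\cite{Kahn}, and $c_2$ has untwisted integer coefficients. On the sphere $\mathbb S^2\wedge\mathbb S^2$, the second Chern class of $k$ times the generator is $\pm k$ times the Thom class. Let $e,u$ be the cellular cochains of $Y$ in degrees $1,2$, so that $\delta e=mu$. Then $c_2(kt)=\pm k\,[u\otimes u]$.

The Borel complex has a copy of the cochains of $Y\wedge Y$ in each column $0,1,2,\dots$, joined by the maps $1\mp\text{flip}$. A 3-cochain consists of $p\,e\otimes u+q\,u\otimes e$ in column $0$ and $h\,e\otimes e$ in column $1$. Its coboundary has components
\[
(p+q)\,m\ u\otimes u\qquad\text{and}\qquad\pm(p-q\pm hm)\,(e\otimes u-u\otimes e)
\]
in columns $0$ and $1$. If the second component vanishes then $p+q$ is even. Thus $k\,[u\otimes u]=0$ forces $2m\mid k$.
\end{proof}

This gives the conditions on $\omega$ and $b$ in Theorem~\ref{geometrization}.

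\subsection{Signatures}

The twisted Chern character identifies $\K^\bullet(X,H)\otimes\R$ with the cohomology of the twisted de~Rham complex~\cite{AS}. The index theorem gives
\begin{equation}\label{index}
\chi(x,y)=\pm\int_X\ch_H(x)\wedge\overline{\ch_H(y)}\wedge\widehat A(X),
\end{equation}
where the bar multiplies a $p$-form by $(-1)^{\lfloor p/2\rfloor}$, and the sign depends only on $n$ and the parities.

Let $n=4k$. We claim that
\begin{equation}\label{signatures}
\sigma_0=\pm\,\mathrm{sign}(X),\qquad\sigma_1=0 .
\end{equation}
A related invariance of the twisted signature is proved in ref.~\cite{BeMa}, but we need the two parities separately. Multiplication by $\sqrt{\widehat A(X)}$ reduces us to the pairing $\int_X u\wedge\bar u'$. Filter the twisted complex by form degree. The spectral sequence starts from $\RH^\bullet(X,\R)$, and by Stokes' theorem its differentials are self-adjoint up to sign. By induction each page has perfect pairings $E_r^p\times E_r^{n-p}\to\R$, and
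\[
E_{r+1}^{2k}=(\operatorname{im}d_r)^\perp/\operatorname{im}d_r .
\]
Passing to such a subquotient preserves the signature, so $E_\infty^{2k}$ has signature $\pm\,\mathrm{sign}(X)$. The terms with $p\neq2k$ pair off and contribute nothing. Since $2k$ is even, this proves eq.~(\ref{signatures}).

The signature of a closed spin manifold of dimension $4\bmod8$ is divisible by $16$~\cite{Ochanine}. All the conditions of Theorem~\ref{geometrization} are therefore necessary.

\section{Geometric models}\label{models}

In this section we will construct a flux manifold for each admissible set of invariants. By Theorem~\ref{classification} this completes the proof of Theorem~\ref{geometrization}.

\subsection{Connected sums}

Let $N$ be a closed connected spin $n$-manifold without flux, and let $U$ be the complement of a closed disc. The inclusion of an open disc defines the \emph{point class} $S^n\to C_0(U)$, which is split by the Dirac class. Thus
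\[
C_0(U)\simeq S^n\oplus R(N),
\]
and the K-theory of $R(N)$ is the reduced K-theory of $N$ with an open disc removed. We give $R(N)$ the restriction of $\Delta_N$. The summand $S^n$ is orthogonal to all of $C_0(U)$, because its pairing with $C_0(U)$ is evaluation at a point, and the point can be moved to infinity.

\begin{lemma}\label{sum}
Let $X$ be a connected flux manifold such that $H$ pulls back to a generator under some map $\mathbb S^3\to X$. Extend $H$ by zero to $X\#N$. Then there is an isometry
\[
A_{X\#N}\simeq A_X\perp R(N).
\]
\end{lemma}

\begin{proof}
The twisted K-theory and K-homology of $\mathbb S^3$ with unit flux vanish. So the class of a point vanishes in the twisted K-homology of $X$, and by duality the point class vanishes in $\K^\bullet(X,H)$. The first fact shows that the identity of $A_X$ lifts, in KK-theory, to the ideal of the complement of a closed disc. This ideal and $C_0(U)$ correspond to disjoint open subsets of $X\#N$. We obtain a morphism $A_X\perp R(N)\to A_{X\#N}$ which preserves the forms. By the UCT it remains to check that it is bijective on K-theory.

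Let $X^\circ=(X\#N)\setminus U$. The connecting map from $\K^\bullet(X^\circ,H)$ to the K-theory of $C_0(U)$ factors through restriction to the boundary sphere. It is therefore an integer-valued homomorphism $\varphi$, independent of $N$, times the point class of $U$. Taking $N=\mathbb S^n$, the second fact above shows that $\varphi$ is onto and has kernel $\K^\bullet(X,H)$. The point class of $U$ has infinite order, so for general $N$ we get an exact sequence
\[
0\longrightarrow\K_\bullet(R(N))\longrightarrow\K^\bullet(X\#N,H)\longrightarrow\K^\bullet(X,H)\longrightarrow0 .
\]
The lift of the identity splits it.
\end{proof}

The manifold $\mathbb S^3\times\mathbb S^{n-3}$ with unit flux has zero twisted K-theory. Starting from it, we can realize every orthogonal sum of forms $R(N)$.

For $n=2l\geq6$ we have the following basic blocks. The forms $R(\mathbb S^2\times\mathbb S^{n-2})$ and $R(\mathbb S^3\times\mathbb S^{n-3})$ are hyperbolic planes in $K_0$ and $K_1$ respectively. Let $N_m$ be obtained from $\mathbb S^{l-1}\times\mathbb S^{l+1}$ by surgery on a sphere representing $m\,[\mathbb S^{l-1}]$. It is spin, and away from degrees $0$ and $n$ its cohomology is $\RH^l=\RH^{l+1}=\Z/m$. Hence $R(N_m)$ has $K_0=K_1=\Z/m$.

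\subsection{Dimensions $2$ modulo $4$}

Here $L_0$ and $L_1$ are symplectic lattices and $T_0\cong T_1$. The basic blocks therefore give a flux manifold $X$ with the same K-groups as $A$. By Proposition~\ref{real} it has $\omega=0$. If $A$ also has $\omega=0$, then the two normal forms agree.

\subsection{Dimensions $0$ modulo $8$}

We first take $n=8$ and realize each summand of the normal form.

\paragraph{The lattice $L_0$.}
Let $L$ be a unimodular lattice of signature $\sigma$, and let $\lambda\in L$ be characteristic. There is a 3-connected 8-dimensional handlebody with intersection form $L$ and $p_1/2=\lambda$, bounded by a homotopy sphere~\cite{Wall1}. This sphere is standard if $\lambda^2\equiv\sigma\bmod224$~\cite{EK}.

Such a $\lambda$ always exists. In rank one take a generator. In higher rank we work separately modulo $7$ and $32$. A nondegenerate form over $\mathbb F_7$ of rank at least two takes every value. At the prime $2$, recall that $\lambda^2\equiv\sigma\bmod8$ for every characteristic $\lambda$. An odd lattice has a 2-adic summand of rank one, and varying the odd coordinate of $\lambda$ along it changes $\lambda^2$ by any multiple of $8$. An even lattice has a 2-adic hyperbolic summand, so $\lambda=2x$ gives any multiple of $8$.

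Capping off gives a closed spin manifold $N$. By eq.~(\ref{index}), for a suitable orientation $R(N)$ is the lattice $L$ in $K_0$.

\paragraph{The lattice $L_1$.}
A unimodular lattice of signature zero is a sum of hyperbolic planes or of copies of $\mathrm{diag}(1,-1)$. The former are basic blocks. The K-theory of $SU(3)$ is the exterior algebra on the odd classes $x,x'$ of the defining representation and its conjugate~\cite{Hodgkin}. Conjugation interchanges them, up to a common sign. Hence
\[
\chi(x,x')=0,\qquad\chi(x,x)=-\chi(x',x'),
\]
and by unimodularity $R(SU(3))$ is $\mathrm{diag}(1,-1)$ in $K_1$.

\paragraph{The torsion blocks.}
For odd $m$ use $N_m$. For even $m$ we need the four blocks $\mathcal T(m;a,a')$. They are distinguished by whether an odd self-pairing occurs in $\K^0(-;\Z/m)$, and whether one occurs in $\K^1(-;\Z/m)$.

Let $G$ be $\mathbb S^3\times\mathbb S^5$ or $SU(3)$. Perform surgery on a 3-sphere representing $m$ times a generator of $\RH_3(G)$, with trace $W$ and result $N$. Then $N$ is 2-connected with $\RH^4=\RH^5=\Z/m$, so $R(N)$ is one of the four blocks.

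A reduced class in $\K^0(N;\Z/m)$ has a leading term $y_4\in\RH^4(N;\Z/m)$. Every $y_4$ occurs, since the groups which could receive a differential vanish. The product in eq.~(\ref{dual}) lies in the top filtration, so the self-pairing is $y_4^2$ up to a unit. By the Wu formula, an odd value occurs exactly when the Stiefel--Whitney class $w_4(N)$ is non-zero.

Now $G$ is parallelizable. The obstruction to extending its stable framing over the 4-handle is an integer $k\in\pi_3(SO)$. Any $k$ occurs for some framing of the surgery, since $\pi_3(SO(5))\to\pi_3(SO)$ is bijective. The class $w_4(W)\in\RH^4(W;\Z/2)=\Z/2$ equals $k\bmod2$. It restricts injectively to $N$, because $W$ is obtained from $N$ by attaching a 5-cell. Thus the framing decides the first alternative.

For the second, let $x\in\K^1(G)$ be the generator coming from $\mathbb S^3$ or from the defining representation. It restricts to $\pm m$ on the attaching sphere, so its reduction modulo $m$ extends over $W$. Let $y$ be the restriction of this extension to $N$. Its leading term generates $\RH^3(N;\Z/m)$. Hence $\K^1(N;\Z/m)$ is generated by $y$ and by reductions of torsion classes, and the latter have zero self-pairing. By bordism invariance of the index, $s(y)$ is $\chi_G(x,x)$ up to a unit. This is zero for $\mathbb S^3\times\mathbb S^5$ and odd for $SU(3)$. As $s$ is additive modulo $2$, the choice of $G$ decides the second alternative, independently of the first.

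\medskip
This settles $n=8$. Let $Z=(\mathbb S^3\times\mathbb S^5)\#\mathbb{HP}^2$ with unit flux on the 3-sphere. By Lemma~\ref{sum}, $A_Z$ is $\C$ with a unimodular form. Taking the product with $Z$, suitably oriented, raises the dimension by eight without changing the isometry class. This gives every $n\equiv0\bmod8$.

\subsection{Dimensions $4$ modulo $8$}

Let $n=8k+4$ with $k\geq1$. By assumption $L_0$ is even, with signature divisible by $16$. There is a closed simply connected topological 4-manifold $M_0$ with this intersection form, and its Kirby--Siebenmann invariant is $\sigma_0/8=0\in\Z/2$~\cite{Freedman}. Put $M=M_0\#(\mathbb S^1\times\mathbb S^3)$ with unit flux on the 3-sphere. The differential $d_3=H\smile{}$ cancels $\RH^0$ against $\RH^3$ and $\RH^1$ against $\RH^4$, so
\[
\K^0(M,H)=L_0,\qquad\K^1(M,H)=0 .
\]
The stable tangent microbundle of $M$ lifts to a vector bundle. Hence $X=M\times Z^k$ is smoothable~\cite{KiS}, and it is spin. By the K\"unneth theorem its twisted K-theory is again $L_0$. The Chern characters of these classes begin in the middle degree $4k+2$. By eq.~(\ref{index}), $\chi$ is the given form on $L_0$ for a suitable orientation.

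The lattice $L_1$ is even of signature zero, and so it is a sum of hyperbolic planes. We add these and the torsion by connected sums with basic blocks, using Lemma~\ref{sum}. The result has $\omega=0$ by Proposition~\ref{real}, and hence the same normal form as $A$.

\subsection{Odd dimensions}

Let $n=2l+1\geq5$, so that $\varepsilon=(-1)^{l+1}$. The form $\chi$ is determined by the common rank of $L_0$ and $L_1$. We must also realize two linking forms, which are symmetric if $l$ is odd and alternating if $l$ is even. Each is presented by an integer matrix $B=C+\varepsilon C^{\mathsf T}$, in the sense that it is the form $B^{-1}\bmod\Z$ on the cokernel~\cite{Wall2}. For alternating forms this is clear, as they are sums of hyperbolic planes over the groups $\Z/m$.

Let $B=C+\varepsilon C^{\mathsf T}$ and $B'$ be two such matrices, now allowed to be degenerate. Let $V$ be a connected sum of copies of $\mathbb S^{l-1}\times\mathbb S^{l-1}$ with standard homology basis $e_i,f_i$. The spherical classes
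\[
x_i=e_i+\sum_jC_{ij}f_j
\]
have intersection matrix $\pm B$. Put $X_0=V\times\mathbb S^3$, with unit flux represented by a 3-form $H$ on $\mathbb S^3$ which vanishes on a ball $D$ centred at $p$. The twisted K-theory of $X_0$ is zero.

We build a spin manifold $W$ from $X_0\times[0,1]$ by attaching handles along $V\times D\times\{1\}$, with stably compatible framings. We attach $l$-handles along disjoint spheres homotopic to $x_i\times p$. We also attach $(l+1)$-handles along a framed link in a small ball, with linking matrix $B'$. The flux extends by zero, and we write $\partial W=X\sqcup(-X_0)$.

The twisted K-homology of $W$ equals that of $(W,X_0)$. It is therefore free on the handles, with the two kinds of handle in opposite parities. The $(l+1)$-handles give embedded spheres on which the flux vanishes, and their intersection matrix is $\pm B'$.

We compute the intersection matrix of the $l$-handles with the twisted Chern character. The class $\widehat A$ does not contribute, for reasons of degree. Let $\gamma$ be a 1-current on $\mathbb S^3$ whose boundary is $H-\delta_p$. Let $c_i(t)$ be the core of the $i$-th handle, extended through the collar down to $x_i\times p\times\{t\}$. With suitable signs,
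\[
z_i(t)=c_i(t)\ \pm\ x_i\times\gamma\times\{t\}\ \pm\ x_i\times\mathbb S^3\times\{t\}
\]
is a cycle of the twisted complex. Indeed, the boundary of the first two terms cancels the product of $H$ with the third. It represents the $i$-th handle, since this can be checked relative to $X_0$. Now intersect $z_i(\frac13)$ with $z_j(\frac23)$. The only components of complementary dimension which meet are $c_i(\frac13)$ and $x_j\times\mathbb S^3\times\{\frac23\}$. Their intersection number is $\pm\,x_i\cdot x_j$, with a sign independent of $i,j$. So the $l$-handles have intersection matrix $\pm B$.

Consider the exact sequence
\[
\K^\bullet(W,\partial W,H)\longrightarrow\K^\bullet(W,H)\longrightarrow\K^\bullet(X,H)\longrightarrow\K^{\bullet+1}(W,\partial W,H).
\]
By duality its first map is the intersection matrix just computed. The torsion subgroups of $\K^\bullet(X,H)$ are thus those of $\operatorname{coker}B$ and $\operatorname{coker}B'$, in opposite parities. Their linking forms are given by the usual boundary formula: if $u,u'\in\K^\bullet(W,H)$ restrict to torsion classes and $mu$ is the image of a relative class $z$, then
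\[
b(u|_X,u'|_X)=\pm\langle z,u'\rangle/m\bmod\Z .
\]
These are the forms presented by $\pm B$ and $\pm B'$, and we may change the sign of either matrix. Each zero row and column added to $B'$ contributes one copy of $\Z$ to both K-groups. We have thus realized all admissible invariants, and Theorem~\ref{geometrization} is proved.

For $n\equiv1\bmod8$, $n\geq9$, the same construction shows that it is sufficient for both linking forms to be alternating. We have not determined the exact condition in those dimensions.

\section{T-duality and D-brane charge}

In this final section we will return to the charge formula, and then give some examples.

\subsection{The charge vector}

Let $(A,\Delta)$ satisfy the conditions of Theorem~\ref{geometrization}, and let $\alpha$ be an isometry to a flux manifold $(X,H)$. It identifies the integral charge groups together with their index and linking pairings. Under the UCT the complexified Chern character of $A$ is an isomorphism~\cite{Szabo}. There is thus a unique isomorphism
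\[
J:\mathrm{HL}_\bullet(A)\longrightarrow\RH^\bullet(X,H)\otimes\C,\qquad J\circ\ch=\ch_H\circ\alpha_* .
\]
Take for $\Xi$ the pullback under $J$ of the pairing $\pm\int_Xu\wedge\bar u'$, with the signs of eq.~(\ref{index}). The Todd class is the operator which compares $\ch(\Delta)$ with $\Xi$, so eq.~(\ref{index}) gives
\[
\Todd(A)=J^{-1}\circ\widehat A(X)\circ J .
\]
This operator is unipotent and has a unique unipotent square root. With that root, eq.~(\ref{charge}) becomes
\begin{equation}\label{final}
J\big(Q(\xi)\big)=\ch_H(\alpha_*\xi)\wedge\sqrt{\widehat A(X)} .
\end{equation}
The charge of a noncommutative D-brane with K-oriented morphism $f$ and Chan--Paton class $\zeta$ is obtained by setting $\xi=f_!(\zeta)$.

Suppose that another choice of $\Xi$ and of square root gives an isometric charge vector $Q'$. Both $Q$ and $Q'$ extend to isometric isomorphisms on $\K_\bullet(A)\otimes\C$, so they differ by a unique isometry of their targets. For every such choice, the noncommutative charge vector is therefore the twisted Minasian--Moore charge of $X$, up to this isometry.

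\subsection{Ten-dimensional backgrounds}

For $n\equiv2,5,6\bmod8$ the condition in Theorem~\ref{geometrization} is equivalent to reality of $\Delta$ in dimension $n$. One implication is Proposition~\ref{real}, and the other holds because geometric classes are real. In particular, an algebra satisfying the UCT is isometric to a ten-dimensional flux manifold if and only if its fundamental class is real in dimension ten. The manifold can then also be taken to be six-dimensional.

In these two dimensions every flux manifold has $\omega=0$, and its normal form depends only on its K-groups. Hence two ten-dimensional flux manifolds are isometric exactly when their twisted K-groups are isomorphic. Moreover, every automorphism of the charge groups which preserves $\chi$ and $b$ is induced by an isometric KK-equivalence.

\subsection{Non-geometric examples}

The tensor square $\mathcal O_5\otimes\mathcal O_5$ of a Cuntz algebra has $K_0=K_1=\Z/4$. It carries the two fundamental classes $\mathcal T(4;0,0)$ and $\mathcal T(4;2,0)$ of degree $2\bmod4$. They have the same index and linking pairings, and the charge vector (\ref{charge}) vanishes for both. The first is geometric in dimension ten. The second has $\omega\neq0$, so it is not geometric in any dimension $2\bmod4$. It is not geometric in any dimension $0\bmod4$ either, because $2\Delta\neq0$ and so it is not hermitian in that degree.

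A torsion-free example is $\C\oplus S$, with the form $(1)$ on both $K_0$ and $K_1$. It meets the hypotheses of the isometric pairing formula, and as an algebra it is KK-equivalent to the circle. But $\sigma_0=\sigma_1=1$, so by eq.~(\ref{signatures}) neither it nor its suspension is isometric to a flux manifold. Here the noncommutative formula (\ref{charge}) describes charges which no spin manifold with flux can carry.

By contrast, $\C^8$ with the $E_8$ form is geometric in dimension eight. The flux is essential in this case, since without it the point class would be a non-zero isotropic vector in a definite lattice.

\begin{thebibliography}{99}

\bibitem{Witten} E.~Witten, D-branes and K-theory, JHEP 12 (1998) 019.

\bibitem{MM} R.~Minasian and G.~Moore, K-theory and Ramond-Ramond charge, JHEP 11 (1997) 002.

\bibitem{BMRS1} J.~Brodzki, V.~Mathai, J.~Rosenberg and R.~J.~Szabo, D-branes, RR-fields and duality on noncommutative manifolds, Commun. Math. Phys. 277 (2008) 643.

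\bibitem{BMRS2} J.~Brodzki, V.~Mathai, J.~Rosenberg and R.~J.~Szabo, Noncommutative correspondences, duality and D-branes in bivariant K-theory, Adv. Theor. Math. Phys. 13 (2009) 497.

\bibitem{Szabo} R.~J.~Szabo, D-branes and bivariant K-theory, arXiv:0809.3029.

\bibitem{KS} J.~Kaminker and C.~L.~Schochet, Spanier--Whitehead K-duality for $C^*$-algebras, arXiv:1609.00409.

\bibitem{RS} J.~Rosenberg and C.~Schochet, The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor, Duke Math. J. 55 (1987) 431.

\bibitem{MSati} V.~Mathai and H.~Sati, Some relations between twisted K-theory and $E_8$ gauge theory, arXiv:hep-th/0312033.

\bibitem{FMS} D.~S.~Freed, G.~W.~Moore and G.~Segal, Heisenberg groups and noncommutative fluxes, arXiv:hep-th/0605200.

\bibitem{QSS} H.-G.~Quebbemann, W.~Scharlau and M.~Schulte, Quadratic and Hermitian forms in additive and abelian categories, J. Algebra 59 (1979) 264.

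\bibitem{Wall1} C.~T.~C.~Wall, Classification of $(n-1)$-connected $2n$-manifolds, Ann. Math. 75 (1962) 163.

\bibitem{Wall2} C.~T.~C.~Wall, Quadratic forms on finite groups, and related topics, Topology 2 (1963) 281.

\bibitem{Connes} A.~Connes, Noncommutative geometry and reality, J. Math. Phys. 36 (1995) 6194.

\bibitem{BJ} S.~Baaj and P.~Julg, Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens, C. R. Acad. Sci. Paris 296 (1983) 875.

\bibitem{Tu} J.-L.~Tu, Twisted K-theory and Poincar\'e duality, Trans. Amer. Math. Soc. 361 (2009) 1269.

\bibitem{Atiyah} M.~F.~Atiyah, K-theory and reality, Quart. J. Math. 17 (1966) 367.

\bibitem{Kahn} B.~Kahn, Construction de classes de Chern \'equivariantes pour un fibr\'e vectoriel R\'eel, Comm. Algebra 15 (1987) 695.

\bibitem{AS} M.~F.~Atiyah and G.~Segal, Twisted K-theory and cohomology, in \emph{Inspired by S.~S.~Chern}, World Scientific (2006).

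\bibitem{BeMa} M.-T.~Benameur and V.~Mathai, Index type invariants for twisted signature complexes and homotopy invariance, arXiv:1202.0272.

\bibitem{Ochanine} S.~Ochanine, Signature modulo 16, invariants de Kervaire g\'en\'eralis\'es et nombres caract\'eristiques dans la K-th\'eorie r\'eelle, M\'em. Soc. Math. France 5 (1981).

\bibitem{EK} J.~Eells and N.~H.~Kuiper, An invariant for certain smooth manifolds, Ann. Mat. Pura Appl. 60 (1962) 93.

\bibitem{Hodgkin} L.~Hodgkin, On the K-theory of Lie groups, Topology 6 (1967) 1.

\bibitem{Freedman} M.~H.~Freedman, The topology of four-dimensional manifolds, J. Diff. Geom. 17 (1982) 357.

\bibitem{KiS} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Princeton University Press (1977).

\end{thebibliography}

\end{document}
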